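\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CR}[1]{\ensuremath{\textsc{C\&R}_{#1}}}
\newcommand{\imp}{\Rightarrow}

\title[Complexity of catching a fast robber]{On the computational complexity of\\ catching a fast robber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{91A24, 91A43, 68Q17}

\begin{document}

\begin{abstract}
We study the game of cops and robber in which each cop crosses at most one edge per turn, while the robber may run along any cop-free path of length at most~$s$. Fomin, Golovach, Kratochv\'il, Nisse and Suchan proved that deciding this game is NP-hard, and asked whether it is EXPTIME-complete for every fixed~$s$. They, and later Mehrabian, also asked whether it belongs to NP when the speed is large or infinite. We prove that the game is complete for EXPTIME for every $s\ge2$, including $s=\infty$.
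\end{abstract}

\maketitle

\section{Introduction}

In \textsc{Cops and Robber} with speed~$s$ (\CR{s}), a team of $k$ cops pursues one robber on an undirected graph. The players see everything and choose their own starting vertices. In one turn every cop may cross one edge, whereas the robber may cross up to $s$ edges, provided that he does not run through a cop. We prove in Theorem~\ref{th-main} that deciding who wins is complete for EXPTIME for every $s\ge2$, and also for $s=\infty$.

The case $s=1$ is the game of Aigner and Fromme~\cite{AF84}. Goldstein and Reingold~\cite{GR95} conjectured that it is EXPTIME-complete. It was shown to be NP-hard by Fomin, Golovach, Kratochv\'il, Nisse and Suchan~\cite{FGKNS10}, PSPACE-hard by Mamino~\cite{Mam13}, and finally EXPTIME-complete by Kinnersley~\cite{Kin15}. Only the first of these three results covers faster robbers, and, as far as we know, NP-hardness has remained the best classification for every $s\ge2$. The authors of~\cite{FGKNS10} asked whether the problem is EXPTIME-complete for every fixed speed, and whether it might instead be in NP when the speed is large. Mehrabian~\cite[Section~7]{Meh12} asked whether \CR{\infty} is in NP.

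There were reasons to expect that infinite speed makes the problem easier. If the cops travel by helicopter, the game against an infinitely fast robber characterizes treewidth~\cite{ST93}, and so it is in NP. For walking cops, the number needed is still within a constant factor of the treewidth when the degree is bounded~\cite{AM15}, and it can be computed in polynomial time on interval graphs~\cite{DGK19}. Our theorem shows that, unless $\mathrm{NP}=\mathrm{EXPTIME}$, no decomposition of polynomial size can certify the victory of walking cops in general.

Our starting point is the method of Mamino~\cite{Mam13}. An edge serves two purposes, moving and capturing, and he separates them: by replicating vertices he simulates \emph{protected} edges, along which one can move but cannot capture. Protection then allows him to build a \emph{reset mechanism}, a place where the robber is safe until all the cops stand on prescribed vertices. This removes the players' freedom to choose the initial position. Reset mechanisms for directed graphs go back to~\cite{GR95}. We use both of these ideas. From Kinnersley's proof~\cite{Kin15} we also take the use of exits that the cops must keep threatening, and of one immobile cop who threatens all the auxiliary vertices.

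These tools do not suffice against a fast robber, because for him an edge has a third purpose. He may run through a threatened vertex, so every edge added to give a cop a threat also gives the robber a shortcut. At finite speed one can keep the shortcuts out of his reach by distance. At infinite speed distance means nothing, and a further obstacle appears: the robber gains nothing from the passing of time. Once the cops have enclosed him, they can wait while any cop not needed for the enclosure walks wherever he likes. It is then unclear how their positions could store any information at all.

Our answer is a counterpart of protection, namely a graph on which the cops can move but which the robber cannot cross. We connect the robber's territory to the reset mechanism by as many disjoint \emph{lanes} as there are cops, so that no cop is ever spare. Each lane can be blocked at an inner or at an outer gate. In most lanes a cop cannot walk from one gate to the other without letting the robber through, but two lanes can exchange their states in a single turn. The choice of gates therefore acts as a memory. The robber takes part in the computation through a veto: by resting between the two gates of a suitable lane he prevents that lane from changing. One veto per turn is enough to simulate alternation, and also to make an undirected control graph act as a directed one.

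\section{Statement of the result \& outline of the proof}

Fix $s\in\{1,2,\dots\}\cup\{\infty\}$. An instance of \CR{s} consists of a connected simple graph~$G$ and a number $k\le|V(G)|$. The two players are called \emph{Cops} and \emph{Robber}. First Cops puts $k$ tokens, \emph{the cops}, on vertices of~$G$, with repetitions allowed. Then Robber puts one token, \emph{the robber}, on a vertex. From then on they alternate, Cops first. In a move of Cops, each cop stays still or crosses one edge. In a move of Robber, the robber follows a path of length at most~$s$, possibly zero, which contains no cop. Cops wins if a cop reaches the robber's vertex, and Robber wins if this never happens. The problem is to decide whether Cops has a winning strategy. We write $c_s(G)$ for the least $k$ for which he has one. Clearly $c_s(G)\le c_{s'}(G)$ when $s\le s'$.

A vertex is \emph{threatened} if a cop stands on it or next to it. The robber can be captured in the next move exactly when his vertex is threatened. So we may assume that Robber always ends his move on an unthreatened vertex, and that he loses when he cannot.

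\begin{theorem}\label{th-main}
For every $s\in\{2,3,\dots\}\cup\{\infty\}$, the problem \CR{s} is complete for {\rm EXPTIME} under polynomial-time reductions. Moreover, it is {\rm EXPTIME}-hard to distinguish the instances with $c_\infty(G)\le k$ from those with $c_7(G)>k$.
\end{theorem}

The second statement gives hardness for every speed that depends on the graph and is at least~$7$, for example $\lceil\sqrt{|V(G)|}\,\rceil$. By the time hierarchy theorem none of these problems is in~P, and none is in NP unless $\mathrm{NP}=\mathrm{EXPTIME}$.

In Section~\ref{sec-veto} we introduce the veto game and show that it is EXPTIME-hard. In Section~\ref{sec-finite} we set up protection and use it to simulate the veto game at any finite speed. In Section~\ref{sec-lane} we reduce the veto game to a game played on lanes. Section~\ref{sec-proof} simulates the lane game at all speeds from $7$ to~$\infty$, and concludes the proof. We often use one symbol for a graph and for its vertex set.

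\section{The veto game}\label{sec-veto}

The veto game is played on disjoint undirected graphs $D_0,\dots,D_n$, with $n\ge1$. We call them \emph{dials}, their vertices \emph{positions}, and $D_0$ the \emph{control}. A \emph{setting} $\sigma$ selects one position $\sigma(i)$ on each dial~$D_i$. In a \emph{step}, every dial keeps its position or moves to an adjacent one. Besides the dials, an instance specifies the following.
\begin{itemize}
\item A set of \emph{conflicts}, which are pairs $(c,d)$ with $c\in D_0$ and $d\in D_1\cup\dots\cup D_n$. A setting is \emph{legal} if it does not select both members of any conflict.
\item A non-empty set $U\subseteq D_0$ of \emph{vetoable} positions.
\item A \emph{goal} $z\in D_0\setminus U$, which belongs to no conflict.
\item A legal initial setting $\sigma_0$ with $\sigma_0(0)\notin U\cup\{z\}$.
\end{itemize}
In each round Robber vetoes one position $v\in U$. Cops must then make a step to a legal setting $\sigma$ with $\sigma(0)\ne v$, and he loses if he cannot. Cops wins when the control reaches~$z$.

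We call an instance \emph{positive} if Cops has a winning strategy. We call it \emph{negative} if there are a set $W$ of legal settings containing~$\sigma_0$, and a position $v(\sigma)\in U\setminus\{\sigma(0)\}$ for each $\sigma\in W$, such that for every $\sigma\in W$:
\begin{itemize}
\item $\sigma(0)$ is neither $z$ nor a neighbour of~$z$;
\item every legal setting $\sigma'$ one step from $\sigma$ with $\sigma'(0)\ne v(\sigma)$ is in~$W$.
\end{itemize}

\begin{lemma}\label{th-veto}
For every language in {\rm EXPTIME} there is a polynomial-time map that sends its members to positive instances of the veto game, and all other words to negative instances.
\end{lemma}

\begin{proof}
Every language in EXPTIME is accepted by an alternating Turing machine working in polynomial space~\cite{CKS81}. We may assume that the machine has one tape over $\{0,1\}$, of which it uses $n$ cells, with $n$ polynomial in the input length. We may also assume that every non-halting configuration has two successors, possibly equal. Call a pair formed by a state and a head position a \emph{label}, and merge all the accepting labels into one label~$q_{\rm acc}$. A configuration is then a pair $(q,m)$ of a label and a word $m\in\{0,1\}^n$.

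We describe the machine by polynomially many \emph{instructions}, at least one, of the form
\[
I=\bigl(q,\,i,\,\alpha,\,(r_0,\beta_0),\,(r_1,\beta_1)\bigr).
\]
This instruction is \emph{applicable} to $(q,m)$ if $m_i=\alpha$. Its two \emph{outcomes} are the configurations $(r_o,m[i:=\beta_o])$ for $o=0,1$. A universal transition gives one instruction. An existential transition gives two instructions, each with two equal outcomes. Let Cops repeatedly choose an applicable instruction, and let Robber choose its outcome. The input is accepted exactly when Cops can force the label $q_{\rm acc}$ from the initial configuration.

We now build the dials. For $1\le j\le n$, the dial $D_j$ is a path on three positions $0,*,1$, in this order. The control contains all the labels, and the goal $z$, whose only neighbour is~$q_{\rm acc}$. For each instruction $I$ as above it also contains a position $t_I$ adjacent to~$q$, and, for $o=0,1$, a path
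\[
t_I,\ v_{I,o},\ f_{I,o},\ e_{I,o},\ r_o
\]
with three new inner positions. The vetoable positions are the~$v_{I,o}$. The conflicts are these:
\begin{itemize}
\item every control position other than $z$ conflicts with $*$ on every dial $D_1,\dots,D_n$, except that $f_{I,o}$ does not conflict with $*$ on~$D_i$;
\item $t_I$ conflicts with $1-\alpha$ on~$D_i$;
\item $e_{I,o}$ conflicts with $1-\beta_o$ on~$D_i$.
\end{itemize}
The setting $\sigma_0$ displays the initial configuration.

Suppose that the input is accepted. To execute an instruction~$I$, Cops moves the control from $q$ to~$t_I$, and then to a position $v_{I,o}$ that is not vetoed. Next he moves it to $f_{I,o}$ while turning $D_i$ to~$*$, then to $e_{I,o}$ while turning $D_i$ to~$\beta_o$, and then to~$r_o$. Only the second of these five steps enters a vetoable position. Thus Robber can at most choose the outcome, and Cops reaches $q_{\rm acc}$ and then~$z$. The instance is positive.

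Suppose that the input is rejected. Call a configuration \emph{losing} if Cops cannot force $q_{\rm acc}$ from it. For each losing $(q,m)$ and each applicable~$I$, fix an index $o(I,m)$ whose outcome is losing. Let $W$ consist of the legal settings of the following four kinds. Here $m$ is the word displayed by $D_1,\dots,D_n$, and $I$ is written as above.
\begin{enumerate}
\item[(a)] The control is at a label~$q$, and $(q,m)$ is losing. Robber vetoes any position of~$U$.
\item[(b)] The control is at~$t_I$, and $(q,m)$ is losing. By legality $I$ is applicable. Robber vetoes $v_{I,1-o(I,m)}$.
\item[(c)] The control is at $v_{I,o}$, the configuration $(q,m)$ is losing, $I$ is applicable, and $o=o(I,m)$. Robber vetoes~$v_{I,1-o}$.
\item[(d)] The control is at $f_{I,o}$ or $e_{I,o}$, and $(r_o,m[i:=\beta_o])$ is losing. Robber vetoes~$v_{I,o}$.
\end{enumerate}
Then $\sigma_0\in W$, and no setting in $W$ has its control at $q_{\rm acc}$ or at~$z$.

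To check that $W$ is closed, observe that one of the dials $D_1,\dots,D_n$ can change in a step only if it shows $*$ before or after that step. So $m$ changes only in steps that begin or end at some $f_{I,o}$, and then only in the coordinate~$i$, on which condition (d) does not depend. In particular, a step that leaves the control in place stays in~$W$.

From (a), the control can move to some~$t_I$, which gives~(b). It can also move backwards to some $e_{I,o}$ with $r_o=q$. In that case legality gives $m_i=\beta_o$, so (d) holds. From (b), the veto leaves only (a) and~(c). From (c), we reach (b) or~(d). From~(d), the veto allows the control to leave $\{f_{I,o},e_{I,o}\}$ only by going from $e_{I,o}$ to~$r_o$. Since $m_i=\beta_o$ at~$e_{I,o}$, this gives~(a). The instance is negative.
\end{proof}

\section{Protection and reset at finite speed}\label{sec-finite}

We first describe the form of protection used in both of our simulations. It plays the role of \cite[Lemma~3.1]{Mam13}. The projective plane in that lemma is not needed here, because our robber can cross a subdivided edge in one move.

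Let $k$ be the number of cops. A \emph{shelter} is an independent set of $2k+2$ vertices, together with a set of vertices called its \emph{guards}. Each guard is adjacent to the whole shelter. A \emph{corridor} is a path of length at least~$2$ whose inner vertices are new and belong to no other corridor. In our graphs, every neighbour of a shelter vertex will be either a guard of that shelter or an inner vertex of a corridor ending at that vertex. A shelter is \emph{guarded} if a cop stands on one of its guards. In that case all its vertices are threatened.

\begin{lemma}\label{th-shelter}
An unguarded shelter $P$ contains an unthreatened vertex. Moreover, if an unoccupied vertex $w$ is joined by a corridor to every vertex of $P\setminus\{w\}$, then one of these corridors contains no cop and ends at an unthreatened vertex.
\end{lemma}

\begin{proof}
Say that a cop \emph{spoils} $y\in P$ if he threatens $y$ or, for the second claim, stands on the corridor from $w$ to~$y$. A cop in $P$ spoils only his own vertex. A cop inside a corridor spoils at most its two ends. No other cop spoils anything, since no guard is occupied. So at most $2k$ vertices are spoiled, while $|P\setminus\{w\}|\ge2k+1$.
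\end{proof}

\begin{lemma}\label{th-finite}
Fix an integer $s\ge2$. From an instance of the veto game one can compute in polynomial time a connected graph $G$ and a number $k$ such that $c_s(G)\le k$ if the instance is positive, and $c_s(G)>k$ if it is negative.
\end{lemma}

\begin{proof}
Let $k=n+3$. The graph $G$ contains the dials, and four more vertices $\omega,\gamma_0,\gamma_1,\gamma_2$. We join $\gamma_0$ to $\gamma_1$, to~$\gamma_2$, and to every position of every dial. We add the following shelters.
\begin{center}
\begin{tabular}{lll}
shelter & one for each & guards\\ \hline
$R_i$ & $0\le i\le n$ & $\sigma_0(i)$\\
$R_\omega$ & & $\omega$\\
$R_\gamma$ & & $\gamma_0,\gamma_1,\gamma_2$\\
$M_j$ & $j=1,2$ & $\gamma_j$\\
$S_i$ & $0\le i\le n$ & $D_i\cup\{z\}$\\
$C_{c,d}$ & conflict $(c,d)$, with $d\in D_i$ & $(D_0\setminus\{c\})\cup(D_i\setminus\{d\})$\\
$E_v$ & $v\in U$ & $D_0\setminus\{v\}$
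\end{tabular}
\end{center}
The $k$ shelters $R_i$, $R_\omega$ and $R_\gamma$ form the reset mechanism, and we call them \emph{reset shelters}. For $j=1,2$ we add a clique of \emph{rooms} $\rho_{j,v}$, one for each $v\in U$. The \emph{exits} of $\rho_{j,v}$ are the shelters $M_j$, $R_\omega$, $E_v$, all the~$S_i$, and all the~$C_{c,d}$.

Finally we add corridors of length exactly~$s$. One joins each room to each vertex of each of its exits. One joins every two distinct shelter vertices, unless one lies in $M_1$ and the other in~$M_2$. All inner vertices of corridors are made adjacent to~$\omega$. The graph is connected, and it has polynomial size.

\smallskip
\emph{Suppose that the instance is positive.} Cops starts on $\omega$, on $\gamma_0$, and on the positions of~$\sigma_0$. The cop on $\omega$ will never move. All shelters except $M_1$ and $M_2$ are guarded, because $\sigma_0$ is legal and $\sigma_0(0)\notin U$. All other vertices except the rooms are threatened from $\omega$ or~$\gamma_0$. So the robber starts in some $M_j$ or in some room~$\rho_{j,v}$. Cops moves the cop from $\gamma_0$ to~$\gamma_j$, and leaves him there for good.

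Since $\omega$ is occupied, a corridor can be entered and left only through its ends. Its inner vertices are threatened, and crossing it takes the robber's entire move. A robber in $M_j$ is now threatened, and all his unoccupied neighbours lie in corridors. He cannot reach $M_{3-j}$, and every other shelter is guarded, so he must move to a room~$\rho_{j,v}$. Likewise, a robber in $\rho_{j,v}$ must remain in the $j$-th clique of rooms whenever all the exits of $\rho_{j,v}$ are guarded.

From now on, Cops reads the room $\rho_{j,v}$ as the veto~$v$, and plays his winning strategy with the cops on the dials. Each step ends at a legal setting whose control is not~$v$. Hence all the exits of $\rho_{j,v}$ are guarded, and the robber stays in the clique. Eventually a cop reaches~$z$, which is a guard of every $S_i$, $C_{c,d}$ and~$E_v$. The cop of $D_1$ is then no longer needed. He walks to a room of the $j$-th clique, from which he threatens all of them, and Cops wins.

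\smallskip
\emph{Suppose that the instance is negative.} Robber will ensure that one of the following holds whenever Cops is to move.
\begin{enumerate}
\item[(A)] The robber is on an unthreatened shelter vertex.
\item[(B)] The cops are on $\omega$, on some $\gamma_j$ with $j\in\{1,2\}$, and on the positions of some $\sigma\in W$. The robber is in~$\rho_{j,v(\sigma)}$.
\end{enumerate}
In both cases the robber is unthreatened. The reset shelters have $k$ disjoint sets of guards. So if all of them are guarded, the cops are exactly on $\omega$, on $\sigma_0$, and on one of $\gamma_0,\gamma_1,\gamma_2$, and at least one $M_j$ is unguarded. In particular some shelter is always unguarded, and Robber can start in~(A) by Lemma~\ref{th-shelter}.

Assume (A), and let Cops move. If a reset shelter is unguarded, the robber runs to it by Lemma~\ref{th-shelter}. Otherwise the cops are placed as just described. If the robber is outside $M_1\cup M_2$, he runs to an unguarded~$M_j$. If he is in $M_j$ and this shelter is unguarded, he runs to an unthreatened vertex of it. In the remaining case he is in~$M_j$ and a cop is on~$\gamma_j$. No corridor contains a cop, so he runs to $\rho_{j,v(\sigma_0)}$, and (B) holds.

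Assume (B), and let Cops move. If an exit of the robber's room is unguarded, he runs to it, and (A) holds. Suppose that all the exits are guarded. No cop is on~$z$, because none was on it or next to it. Hence $R_\omega$, $M_j$ and the $S_i$ force exactly one cop into each of the $k$ sets $\{\omega\},\{\gamma_j\},D_0,\dots,D_n$. Let $\sigma'$ be the setting so displayed. The neighbours of $D_i$ outside $D_i$ are $\gamma_0$ and shelter vertices, and these were unoccupied. Therefore $\sigma'$ is one step from~$\sigma$. It is legal because the $C_{c,d}$ are guarded, and $\sigma'(0)\ne v(\sigma)$ because $E_{v(\sigma)}$ is guarded. Thus $\sigma'\in W$. The robber moves to $\rho_{j,v(\sigma')}$, and (B) holds again.
\end{proof}

\section{The lane game}\label{sec-lane}

The construction above keeps the robber off the dials only because they are more than $s$ edges away from the rooms. To deal with infinite speed, we translate the veto game into a game whose rules can be enforced by blocking alone.

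An instance of the \emph{lane game} consists of the following.
\begin{itemize}
\item A graph $\Gamma$ on a set $L$ of \emph{lanes}.
\item A set of \emph{sliding} lanes. Some of the sliding lanes that are isolated in $\Gamma$ are declared \emph{pinnable}.
\item A set of \emph{implications} $p\imp q$ between distinct lanes.
\item A non-sliding \emph{target} lane~$\tau$.
\end{itemize}
Each lane $p$ has an \emph{inner gate} $a_p$ and an \emph{outer gate}~$b_p$. The \emph{gate graph} has the gates as vertices. Its edges are $a_pa_q$ and $b_pb_q$ for each edge $pq$ of~$\Gamma$, and $a_pb_p$ for each sliding lane~$p$.

A \emph{state} is a set $O\subseteq L$ closed under the implications: if $p\in O$ and $p\imp q$, then $q\in O$. The lanes in $O$ are \emph{out}, and the others are \emph{in}. We display a state by putting one cop on $b_p$ for each $p\in O$, and one on $a_p$ for each $p\notin O$. A \emph{move} from $O$ to $O'$ is an ordinary move of these cops in the gate graph that turns the display of $O$ into that of~$O'$. For example, a sliding lane can \emph{slide} in or out. Also, if $pq$ is an edge of $\Gamma$ with $p$ out and $q$ in, the two lanes can \emph{swap}: one cop goes from $b_p$ to~$b_q$, and another from $a_q$ to~$a_p$.

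The game starts in the state~$L$. In each round Robber may \emph{pin} one pinnable lane that is out, and Cops then moves to a state in which that lane is still out. Cops wins when $\tau$ is in.

An instance is \emph{positive} if Cops has a winning strategy. It is \emph{negative} if there are a family $\mathcal F$ of states containing~$L$, and a pinnable lane $\ell(O)\in O$ for each $O\in\mathcal F$, such that for every $O\in\mathcal F$:
\begin{itemize}
\item $O$ contains $\tau$ and all its neighbours in~$\Gamma$;
\item every state one move from $O$ that contains $\ell(O)$ is in~$\mathcal F$.
\end{itemize}

\begin{lemma}\label{th-lane}
There is a polynomial-time map from the veto game to the lane game that sends positive instances to positive instances, and negative ones to negative ones.
\end{lemma}

\begin{proof}
First we add a dial $D_{n+1}$ that is a copy of the control. We write $\bar c$ for the copy of $c\in D_0$, and we add the conflicts $(c',\bar c)$ for all $c'\ne c$. In a legal setting the new dial just repeats the control, so the game is unchanged. (The goal now belongs to some conflicts, which does not matter in this proof.)

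The \emph{main lanes} are the positions of all the dials, together with one pinnable lane $\ell_v$ for each $v\in U$. The positions are not sliding, and the edges of the dials are edges of~$\Gamma$. The target is $\tau=\bar z$. A setting $\sigma$ is encoded by the set $O(\sigma)$ of main lanes consisting of
\begin{itemize}
\item the position $\sigma(0)$, and no other position of the control;
\item all the positions of $D_i$ except $\sigma(i)$, for $1\le i\le n+1$;
\item all the lanes $\ell_v$ with $v\ne\sigma(0)$.
\end{itemize}
We impose these implications.
\begin{enumerate}
\item[(1)] $c\imp d$ for every conflict $(c,d)$.
\item[(2)] $c\imp\ell_v$ for all $v\in U$ and $c\in D_0\setminus\{v\}$.
\item[(3)] $\ell_v\imp\bar v$ for all $v\in U$.
\end{enumerate}
If $\sigma$ is legal, then $O(\sigma)$ is closed under (1)--(3).

The game starts with every lane out, so we need a way to load the initial setting. Put $O_0=O(\sigma_0)$, and let $P$ be the set of main lanes not in~$O_0$. Since $\sigma_0(0)\notin U$, all pinnable lanes belong to~$O_0$. For each $p\in P$ we add a sliding lane~$\lambda_p$, called a \emph{loader}, whose only neighbour in $\Gamma$ is~$p$. We also add a sliding lane $x$ and a non-sliding lane~$y$, adjacent only to each other. The remaining implications are these.
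\begin{enumerate}
\item[(4)] $p\imp x$ and $\lambda_p\imp x$ for all $p\in P$.
\item[(5)] $\lambda_p\imp y$ for all $p\in P$, and $y\imp q$ for all $q\in O_0$.
\end{enumerate}

\smallskip
\emph{Suppose that the veto instance is positive.} Let $\Lambda$ be the set of loaders. Cops begins with four moves. He slides the loaders in, swaps each $p\in P$ with~$\lambda_p$, slides the loaders and $x$ in, and swaps $y$ with~$x$. The resulting sets are
\[
L\setminus\Lambda,\qquad O_0\cup\Lambda\cup\{x,y\},\qquad O_0\cup\{y\},\qquad O_0\cup\{x\}.
\]
Each of them is closed under (1)--(5) and contains all the pinnable lanes, so Robber cannot interfere.

From now on Cops stays in states of the form $O(\sigma)\cup\{x\}$, and follows his winning strategy in the veto game. He reads a pin on $\ell_v$ as the veto~$v$, and the absence of a pin as an arbitrary veto. A step from $\sigma$ to $\sigma'$ takes a single move, with at most one swap in each dial and the appropriate slides of the pinnable lanes. A pinned lane $\ell_v$ remains out because $\sigma'(0)\ne v$. When the control reaches~$z$, the lane $\bar z$ is in.

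\smallskip
\emph{Suppose that the veto instance is negative.} Let $\mathcal F$ consist of the states of the following two kinds.
\begin{itemize}
\item States $O$ in which $y$ is out. These contain~$O_0$, by~(5). We put $\ell(O)=\ell_{v(\sigma_0)}$.
\item States $O$ in which $y$ is in, and whose main lanes form $O(\sigma)$ for some $\sigma\in W$. We put $\ell(O)=\ell_{v(\sigma)}$.
\end{itemize}
Then $L\in\mathcal F$, and $\ell(O)\in O$ for every $O\in\mathcal F$. No setting in $W$ has its control at $z$ or next to it. Hence $\bar z$ has no loader, and every state in $\mathcal F$ contains $\bar z$ and its neighbours.

Consider a move from $O\in\mathcal F$ to a state $O'$ containing~$\ell(O)$. If $y\in O'$, then $O'\in\mathcal F$. So assume $y\notin O'$. By (5), all loaders are in after the move. We claim that all loaders were in before the move too, and that the main lanes of $O$ form $O(\sigma)$ for some $\sigma\in W$ with $\ell(O)=\ell_{v(\sigma)}$. If $y\notin O$, this follows from (5) and the definition of~$\mathcal F$. If $y\in O$, the cop arriving on $a_y$ came from its only neighbour~$a_x$, so $x\notin O$. By (4), no loader and no lane of $P$ is in~$O$. Since $O\supseteq O_0$, the claim holds with $\sigma=\sigma_0$.

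The outer gates of the loaders are thus empty both before and after the move. So no cop enters or leaves the set of outer gates of any dial, and each dial keeps its number of out lanes. Consequently, after the move exactly one lane of $D_0$ is out, and exactly one lane of every other dial is in. These lanes form a setting~$\sigma'$.

We check that $\sigma'$ is one step from~$\sigma$. On the control, the only cop on an outer gate has crossed at most one edge. For $i\ge1$, put $d=\sigma'(i)$ and consider the cop now on~$a_d$. If he came from an inner gate of~$D_i$, then he came from~$a_{\sigma(i)}$, so $d$ is equal or adjacent to~$\sigma(i)$. Otherwise he came from~$a_{\lambda_d}$. That gate is still occupied, and it can only have been refilled from~$a_d$. In this case $d=\sigma(i)$.

By (1), the setting $\sigma'$ is legal. By (2), $\ell_v$ is out for every $v\ne\sigma'(0)$. If $v=\sigma'(0)$ is vetoable, then $\bar v$ is in, and so $\ell_v$ is in by~(3). Hence the main lanes of $O'$ form~$O(\sigma')$. Finally, $\ell_{v(\sigma)}\in O'$ gives $\sigma'(0)\ne v(\sigma)$. Therefore $\sigma'\in W$ and $O'\in\mathcal F$.
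\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

It remains to simulate the lane game against a robber of arbitrary speed. States will correspond to sets of cops that separate the robber from a reset mechanism, and the violation of an implication will open a path between the two. This is in the spirit of the classical description of minimum cuts as closed sets~\cite{PQ80}.

\begin{lemma}\label{th-infinite}
From an instance of the lane game one can compute in polynomial time a connected graph $G$ and a number $k$ such that $c_\infty(G)\le k$ if the instance is positive, and $c_7(G)>k$ if it is negative.
\end{lemma}

\begin{proof}
Let $\Delta$ be a set of $2|L|$ new indices, and put $k=|L|+|\Delta|+1$. The graph $G$ consists of the gate graph and the following parts.
\begin{itemize}
\item \emph{Links.} For each lane~$p$ we add two vertices adjacent to $a_p$ and~$b_p$, the \emph{own links} of~$p$. For each implication $p\imp q$ we add one link adjacent to $a_p$ and~$b_q$.
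\item \emph{Reserves.} For each $d\in\Delta$ we add an outer gate~$b_d$, and two own links of $d$ adjacent to $a_\tau$ and~$b_d$.
\item \emph{Rooms.} For each pinnable lane $\ell$ we add a path $a_\ell,h_\ell,\rho_\ell,h'_\ell,b_\ell$ with three new inner vertices. Its middle vertex $\rho_\ell$ is the \emph{room} of~$\ell$.
\item \emph{Core and door.} We add $k+1$ \emph{core} vertices, each adjacent to all the inner gates and to a new vertex~$g$, the \emph{door}. A further vertex $\gamma$ is adjacent to~$g$.
\item \emph{Reset mechanism.} For each $p\in L\cup\Delta$ we add a shelter $R_p$ with the single guard~$b_p$. We add a shelter $R_\gamma$ with the single guard~$\gamma$. These $k$ shelters are the \emph{reset shelters}. One more shelter $Q$ has guards $g$ and~$\gamma$. Every two distinct shelter vertices are joined by a corridor of length~$2$, whose inner vertex is also adjacent to~$\gamma$.
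\end{itemize}
The graph is connected, and it has polynomial size.

For $O\subseteq L$, let $X(O)$ be the placement of the $k$ cops on the gates displaying~$O$, on the reserve gates~$b_d$, and on the door. Let $X_0$ be the placement on all the outer gates and on~$\gamma$. It differs from $X(L)$ only in that the door is open. Observe that $X_0$ is the only placement that guards all the reset shelters.

\smallskip
\emph{Suppose that the instance is positive}, and let the robber have infinite speed. For a state~$O$, let $Z(O)$ consist of
\begin{itemize}
\item the core;
\item the gates $a_p$ with $p\in O$, and all the links adjacent to them;
\item the vertices $h_\ell,\rho_\ell,h'_\ell$ for the pinnable lanes $\ell\in O$.
\end{itemize}
Since $O$ is closed under the implications, every neighbour of $Z(O)$ outside $Z(O)$ is one of the following: the door, a gate $a_p$ with $p\notin O$, a gate $b_q$ with $q\in O$, or, only when $\tau\in O$, a reserve gate. All of these are occupied in~$X(O)$. So a robber in $Z(O)$ cannot leave that set while the cops are on~$X(O)$.

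Cops starts on~$X_0$, which threatens every vertex outside~$Z(L)$. The robber therefore starts in~$Z(L)$, and Cops closes the door by moving to~$X(L)$. He then follows his winning strategy in the lane game.

To see that this keeps the robber enclosed, suppose that the cops are on $X(O)$, and that the robber has moved to an unthreatened vertex $w\in Z(O)$. The links and the vertices $h'_\ell$ in $Z(O)$ are threatened from outer gates. So $w$ is a core vertex, an inner gate, or one of $h_\ell,\rho_\ell$ for a pinnable lane $\ell\in O$. In the last case Cops regards $\ell$ as pinned, and otherwise he regards no lane as pinned. Let $O'$ be the state to which his strategy moves. Then $w\in Z(O')$. This is clear if $w$ is in the core. If $w=a_p$, no cop was next to~$w$, so $p$ is still out. If $w$ is $h_\ell$ or~$\rho_\ell$, then $\ell$ is still out because it was pinned.

Eventually the cops reach a state $O$ with $\tau\notin O$, and the robber is in~$Z(O)$. The reserve gates have no neighbours in this set, so their $2|L|$ cops are free. While the others stay still, they walk to all the inner gates and all the rooms. Then the whole of $Z(O)$ is threatened, and Cops wins.

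\smallskip
\emph{Suppose that the instance is negative}, and let the robber have speed~$7$. Robber will ensure that one of the following holds whenever Cops is to move.
\begin{enumerate}
\item[(A)] The robber is on an unthreatened vertex of a reset shelter.
\item[(B)] For some $O\in\mathcal F$, the robber is in $\rho_{\ell(O)}$. The cops are on~$X(O)$, or else $O=L$ and they are on~$X_0$.
\end{enumerate}
In both cases the robber is unthreatened. If the cops start on~$X_0$, Robber starts in~(B). Otherwise some reset shelter is unguarded, and he starts in~(A).

Assume (A), and let Cops move. If some reset shelter is unguarded, the robber runs to it by Lemma~\ref{th-shelter}. Otherwise the cops are on~$X_0$. With $\ell=\ell(L)$, the robber takes a corridor to~$Q$, and continues through $g$, the core, $a_\ell$ and $h_\ell$ to~$\rho_\ell$. This path has length~$7$ and contains no cop, and (B) holds.

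Assume (B), put $\ell=\ell(O)$, and let Cops move. We make two observations about the new placement.
\begin{itemize}
\item At most one of the vertices $a_\ell,h_\ell,h'_\ell,b_\ell$ is occupied. Indeed, $\ell$ is isolated in~$\Gamma$, so the cop on $b_\ell$ was the only cop on or next to any of them.
\item The gate $a_\tau$ is unoccupied. Indeed, $\tau$ is not sliding, and both $\tau$ and its neighbours were out, so no cop was on or next to~$a_\tau$.
\end{itemize}

If $b_\ell$ is unoccupied, then one of the paths $\rho_\ell,h'_\ell,b_\ell$ and $\rho_\ell,h_\ell,a_\ell,b_\ell$ contains no cop. The robber follows it, and then crosses one more edge to an unthreatened vertex of the unguarded shelter~$R_\ell$. This gives~(A). So assume that $b_\ell$ is occupied. Then $h_\ell$ and $a_\ell$ are free, and the robber can reach an unoccupied core vertex along three edges.

Suppose that the door is unoccupied. If the cops are on~$X_0$, the robber reaches $\rho_{\ell(L)}$ along three more edges, and (B) holds. Otherwise some reset shelter is unguarded. The robber passes through $g$ to an unoccupied vertex of~$Q$, and from there he takes the corridor provided by Lemma~\ref{th-shelter}. He has crossed seven edges, and (A) holds.

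Suppose finally that the door is occupied. Call a link \emph{open} if neither it nor either of its two neighbours is occupied. If a link between $a_p$ and $b_q$ is open, the robber runs from the core through $a_p$, the link and $b_q$ to an unthreatened vertex of the unguarded shelter~$R_q$. This takes at most seven edges in all, and gives~(A). We may therefore assume that no link is open.

Consider the following $k$ disjoint sets: the door; for each $p\in L$, its two gates and its two own links; for each $d\in\Delta$, its gate and its two own links. Since no link is open and $a_\tau$ is unoccupied, each of these sets contains a cop, hence exactly one. That cop cannot be on an own link, for the other own link would then be open. So the cops are on $X(O')$ for some $O'\subseteq L$, and $\ell\in O'$. The set $O'$ is closed under the implications, since a violated implication would have an open link.

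The reserve gates, $g$ and $\gamma$ are not adjacent to any vertex of the gate graph. Hence the cops displaying $O'$ are those who displayed~$O$, and they have made a move of the lane game. As $\ell\in O'$, we obtain $O'\in\mathcal F$. The lane $\ell(O')$ is out, so the robber can run from the core to its room along three more edges. Thus (B) holds again, and the robber is never captured.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
A game on $N$ vertices with $k\le N$ cops has at most $2N^{k+1}$ positions, and the legal moves can be listed in exponential time. The positions won by Cops can therefore be found by backward induction in exponential time, whatever the speed. For finite $s\ge2$, hardness follows from Lemmas \ref{th-veto} and~\ref{th-finite}. Lemmas \ref{th-veto}, \ref{th-lane} and~\ref{th-infinite} give the second statement of the theorem. Since $c_7(G)\le c_\infty(G)$, that statement includes hardness for $s=\infty$.
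\end{proof}

\end{document}
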